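\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\I}{\mathbf I}
\newcommand{\T}{\mathbf T}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Hs}{\mathcal H}
\newcommand{\Ls}{\mathcal L}
\newcommand{\claim}[1]{\medskip\noindent\textbf{#1}}
\setlist[enumerate]{label=(\arabic*)}

\title{Undecidability of Quantum Advantage\\ for Boolean Promise Templates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A pair of finite relational structures $(\A,\B)$ has \emph{quantum advantage} if some instance admits a quantum homomorphism to $\A$ but no classical homomorphism to $\B$. The case $\A=\B$ has recently been classified: advantage occurs exactly when $\A$ has unbounded width, which is a decidable condition. We show that no effective classification exists for pairs. Quantum advantage is $\Sigma_1$-complete, even when both structures have two elements and a single relation. The result also holds if infinite-dimensional entanglement is allowed. Moreover, the least dimension in which a Boolean pair exhibits advantage has no computable upper bound.

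Equivalently, no algorithm can tell whether a finite rule for two-colouring projections gives rise to a Kochen--Specker theorem. The proof shows that every colouring of a large enough space that obeys a suitable rule contains an approximate ruler, along which a tiling of a large square can be read.
\end{abstract}

\section{Introduction}

Entangled players can convince a verifier, with certainty, that an unsatisfiable system of constraints has a solution. The standard example is the magic square of Mermin and Peres \cite{Mer,Per}, which consists of six parity equations. Whether this can happen depends on the kind of constraints allowed. For instance, it never happens for Horn clauses or for $2$-colouring. Man\v{c}inska and Roberson \cite{MR} asked for which target graphs quantum and classical homomorphisms differ, and their question makes sense for any finite relational structure \cite{ABSZ}.

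For a single structure the answer is now known. Atserias, Kolaitis and Severini \cite{AKS} classified the Boolean structures, and Ciardo \cite{Cia24} classified the graphs. Structures of bounded width have no quantum advantage \cite{Cia24,BZ}. The remaining obstacle was to find finite-dimensional analogues of the magic square modulo odd primes, and these were obtained this year \cite{Cia26,DDZ,Fre}. It follows that a finite structure has quantum advantage if and only if it has unbounded width \cite{Cia26}. By the bounded width theorem \cite{BK}, this can be tested by an algorithm.

This classification does not say how much classical information a quantum solution retains. A graph with a quantum $3$-colouring need not be $3$-colourable, but must it be $100$-colourable? To capture such questions, Ciardo \cite{Cia24} extended quantum advantage to the templates $(\A,\B)$ of promise constraint satisfaction \cite{AGH,BG,BBKO}. A template has quantum advantage if a quantum homomorphism to $\A$ does not guarantee a classical one to $\B$. He characterised this property through homomorphisms from an infinite algebraic object, the quantum minion, but that characterisation does not yield an algorithm. Individual cases are already difficult. For cliques, the gap between the quantum and classical chromatic numbers is bounded in terms of the dimension \cite{BCKT}, and it was only recently shown to be unbounded in general \cite{CM}. To our knowledge, the classification problem for pairs has remained open even over the Boolean domain.

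We prove that this problem has no effective solution.

\begin{theorem}[Main result, informal]
There is no algorithm that decides whether a template $(\A,\B)$ with $A=B=\{0,1\}$ has quantum advantage. Among the templates that have it, the dimension required cannot be bounded by any computable function of the template.
\end{theorem}

This is a statement about templates. It is of a different nature from the undecidability of quantum satisfiability for a given \emph{instance}, which already holds for parity equations \cite{Slo}, a template whose advantage is witnessed by the magic square.

Our reduction is from the domino problem \cite{Ber}. The closest earlier result is due to Larrauri \cite{Lar}, who proved that it is undecidable whether the basic linear programming relaxation (BLP) solves a promise template, with $\A$ Boolean and $\B$ large. We use his technique of placing the cells of a grid at special probabilities and letting $\B$ record partial tilings. His theorem does not transfer to our setting, because failure of BLP does not imply quantum advantage, as $2$-colouring shows. Nor does his proof, which fixes probabilities through identities that projections cannot satisfy, such as $P=1-P$. The main new step here is to recover approximate probabilities, at arbitrarily many scales, from a two-valued colouring of projections.

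\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$, and $x=y\pm e$ means $|x-y|\le e$.

\paragraph{Structures and Templates}
A homomorphism $\I\to\A$ between relational structures with the same signature is a map between their universes that preserves every relation. A \emph{template} is a pair $(\A,\B)$ of finite structures with $\A\to\B$. It is \emph{Boolean} if both universes are $\{0,1\}$. An \emph{instance} is a finite structure with the same signature.

\paragraph{Projections}
Hilbert spaces are complex and non-zero, and projections are self-adjoint. We write $1$ for the identity and $P\le P'$ for inclusion of ranges. A \emph{measurement} is a finite tuple of pairwise orthogonal projections, possibly zero, whose sum is $1$. A family of $k$ commuting projections generates a Boolean algebra of projections with at most $2^k$ atoms.

\paragraph{Quantum Homomorphisms}
We only need the Boolean case of the definition in \cite{ABSZ}. Put $P^{(1)}=P$ and $P^{(0)}=1-P$. A \emph{quantum homomorphism} from $\I$ to $\A$ over a Hilbert space $\Hs$ assigns a projection $P_x$ on $\Hs$ to each $x\in I$, subject to the following condition. For every relation symbol $R$ and every $(x_1,\dots,x_k)\in R^I$, the projections $P_{x_1},\dots,P_{x_k}$ commute, and $\prod_jP_{x_j}^{(a_j)}=0$ whenever $(a_1,\dots,a_k)\notin R^A$.

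The template $(\A,\B)$ has \emph{advantage over $\Hs$} if some instance $\I$ has a quantum homomorphism to $\A$ over $\Hs$ while $\I\not\to\B$. It has \emph{quantum advantage} if it has advantage over $\CC^d$ for some $d$ \cite{Cia24}.

\paragraph{Tilings}
A \emph{tile set} is a triple $\T=([K],\mathsf H,\mathsf V)$ with $K\ge1$ and $\mathsf H,\mathsf V\subseteq[K]^2$. A \emph{labelling} is any map $\tau:\ZZ^2\to[K]$. It \emph{tiles} a set $X\subseteq\ZZ^2$ of cells if
\[
(\tau(n,m),\tau(n+1,m))\in\mathsf H\qquad\text{and}\qquad(\tau(n,m),\tau(n,m+1))\in\mathsf V,
\]
each condition being required whenever its two cells lie in $X$. We write $t(\T)$ for the least $t$ such that no labelling tiles $[t]^2$, and put $t(\T)=\infty$ if there is no such $t$.

\section{Main Results}

Our results follow from one reduction, which also determines the dimension of the advantage on a logarithmic scale, up to a term that depends on the number of tiles.

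\begin{theorem}[Main reduction]\label{th:main}
There is an algorithm that, given a tile set $\T$ with $K$ tiles, outputs a Boolean template $(\A_\T,\B_\T)$ with one relation symbol such that the following hold.
\begin{enumerate}
\item If $t(\T)=\infty$, the template has no advantage over any Hilbert space, of finite or infinite dimension.
\item If $t(\T)=t<\infty$, the template has advantage over $\CC^d$ for some $d\le2^{O(t+K)}$.
\item If $t(\T)=t<\infty$, the template has no advantage over $\CC^d$ for any $d\le2^{t-1}$.
\end{enumerate}
\end{theorem}

\begin{corollary}[Undecidability]\label{cor:undec}
The set of Boolean templates with quantum advantage is $\Sigma_1$-complete. The set of Boolean templates with advantage over some Hilbert space, of any dimension, is also undecidable.
\end{corollary}

\begin{corollary}[Dimension]\label{cor:dim}
There is no computable function $F$ such that every Boolean template $(\A,\B)$ with quantum advantage has advantage over $\CC^d$ for some $d\le F(\A,\B)$.
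\end{corollary}

\section{Overview of the Proofs}

To each labelling $\tau$ we associate a rounding function $\chi_\tau:[0,1]\to\{0,1\}$. It is a threshold function with two small modifications. The first is a sequence of intervals, called \emph{markers}, whose right endpoints $a_n$ converge geometrically. The second stores the tiles: $\tau(n,m)=k$ is recorded at the probability $a_n+(a_{m+k}-a_m)$. Markers are read from an event and tiles from its complement, so two colours suffice for both.

The template has no advantage over $\CC^d$ exactly when the projections on $\CC^d$ can be two-coloured so that every measurement with $h$ outcomes looks like a rounded probability distribution. Here $h$ is a constant that depends on $K$. If $\tau$ tiles the plane, we obtain such a colouring by fixing a state and rounding its probabilities with $\chi_\tau$.

The converse is the difficult direction. A colouring need not come from a state. Each small family of commuting projections is explained by some probability distribution, which we call a \emph{model}, but different families may need very different models. We therefore work with inequalities that are \emph{forced}, meaning that they hold in every model of some small family. The size of these families must not depend on the size of the square we want to tile.

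We first use parallel repetition of the magic square to split the identity into pieces that the colouring regards as very light. We then assemble these pieces into a long \emph{ruler}, a chain of projections whose weights are forced to be nearly linear on any given long interval. The colours along the ruler reveal the markers. Three marker endpoints at the right relative distances must be consecutive, and they predict the position of a fourth, so we can follow the sequence as far as we like. Finally, adding a later segment of the ruler to an initial one gives a projection whose weight is close to $a_n+(a_{m+k}-a_m)$. From these projections we read a tiling.

\subsection{Organization of the Paper}
Section~\ref{sec:sources} collects the external results we use and derives the splitting lemma. Section~\ref{sec:defs} defines the template and its models. Section~\ref{sec:ruler} constructs the ruler. Section~\ref{sec:proof} extracts the tiling and proves the main results, and Section~\ref{sec:disc} discusses what remains open.

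\section{Sources of Undecidability and Contextuality}\label{sec:sources}

By compactness, $t(\T)=\infty$ if and only if some labelling tiles $\ZZ^2$.

\begin{fact}[Berger \cite{Ber}]\label{f:berger}
The set of tile sets $\T$ with $t(\T)<\infty$ is $\Sigma_1$-complete.
\end{fact}

The next fact serves only to compute the template.

\begin{fact}[van den Dries \cite{vdD}]\label{f:vdd}
The first-order theory of the ordered field of real numbers with a predicate for $\{2^n:n\in\ZZ\}$ is decidable.
\end{fact}

The magic square \cite{Mer,Per} is a $3\times3$ array of $\pm1$-valued observables on $\CC^4$. The three observables on each \emph{line} (row or column) commute. Their product is $1$ on five lines and $-1$ on the sixth. The joint eigenspaces of a line are one-dimensional, and they correspond to the four sign patterns with the prescribed product.

In the associated game, one player receives a random line and answers with one of its four patterns. The other receives a random entry of that line and answers with a sign. They win if they agree on that entry. No assignment of signs satisfies all six lines, so the classical value is less than $1$. The parallel repetition theorem then gives the following.

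\begin{fact}[Raz \cite{Raz}]\label{f:raz}
There is $\beta<1$ such that, for every $r$, classical players win $r$ independent copies of this game, played in parallel, with probability at most $\beta^r$.
\end{fact}

We combine this with a list-decoding argument that is standard in hardness proofs for promise problems \cite{AGH,BG,BWZ}.

\begin{lemma}[Splitting]\label{le:split}
For all integers $q,L\ge2$ there is a dimension $d(q,L)\le(qL)^{O(1)}$ with the following property. Let $\Ls$ be an upward closed set of projections on $\CC^{d(q,L)}$, and suppose that there are no $P_1,\dots,P_q\in\Ls$ with $P_iP_j=0$ for all $i\ne j$. Then there is a measurement consisting of rank-one projections such that no sum of at most $L$ of them lies in $\Ls$.
\end{lemma}

\begin{proof}
Let $r$ be least with $\beta^r<1/(qL^2)$, and put $d(q,L)=4^r$. Each question of the $r$-fold game determines a measurement on $(\CC^4)^{\otimes r}$ whose outcomes are the answers to that question. For the first player these measurements consist of rank-one projections. Call a set of answers to a question \emph{good} if it has at most $L$ elements and the sum of their projections lies in $\Ls$. Good sets are non-empty, since the hypothesis implies $0\notin\Ls$.

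Suppose that the lemma fails. Then each question $x$ of the first player has a good set $S_x$. For each question $y$ of the second player, let $S'_y$ be the union of a maximal collection of pairwise disjoint good sets. We have $|S'_y|<qL$.

Suppose that $x$ and $y$ are asked together, and let $\pi$ send each answer to $x$ to the answer to $y$ that agrees with it. The projection of an answer $v$ to $y$ is the sum of the projections of the answers in $\pi^{-1}(v)$. As $\Ls$ is upward closed, $\pi(S_x)$ is good, so it meets $S'_y$ by maximality. Players who answer uniformly from $S_x$ and $S'_y$ therefore win with probability at least $1/(qL^2)$. This contradicts Fact~\ref{f:raz}.
\end{proof}

\section{Main Definitions}\label{sec:defs}

Fix a tile set $\T$ with $K$ tiles, and put
\[
Q=10^6\cdot4^K,\qquad\eta=3/Q,\qquad h=\max\{2^{4^Q},\,d(19,20)\}.
\]
The number $d(19,20)$ is an absolute constant, so $h$ is computable from $K$. Note that $\eta<10^{-6}$.

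\subsection{Rounding Functions}

Let $\theta=1/8$, $c=1/16$ and $J=[7/128,\,c)$. For $n\ge4$, define
\[
a_n=c-4^{-n},\qquad M_n=[\,c-2\cdot4^{-n},\,a_n).
\]
The intervals $M_n$ are the \emph{markers}. They lie in $J$, and the gap between $M_n$ and $M_{n+1}$ has length $4^{-n}/2$. For $4\le n<m$ and $k\in[K]$, the \emph{slot} $D(n,m,k)$ is the open interval with
\[
\text{centre}\quad a_n+(a_{m+k}-a_m)=a_n+4^{-m}-4^{-m-k}\qquad\text{and radius}\quad4^{-m-K-1}.
\]
It is contained in $(a_n+4^{-m}/2,\;a_n+4^{-m})$, and hence in the gap that follows $M_n$. For fixed $n$ and $m$, the centres are at least $3\cdot4^{-m-K}$ apart. So the slots are pairwise disjoint, lie in $J$, and avoid the markers.

Given a labelling $\tau$, let $D_\tau$ be the union of the slots $D(n,m,\tau(n,m))$. Define
\[
\chi_\tau(p)=1\quad\Longleftrightarrow\quad p\text{ lies in a marker, or both }p>\theta\text{ and }1-p\notin D_\tau,
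\]
and $\chi_\tau(p)=0$ otherwise.

\begin{observation}\label{ob:chi}
The following hold for every labelling $\tau$.
\begin{enumerate}
\item If $p\le\theta$, then $\chi_\tau(p)=1$ exactly when $p$ lies in a marker, and $\chi_\tau(1-p)=0$ exactly when $p\in D_\tau$.
\item The pair $(\chi_\tau(p),\chi_\tau(1-p))$ equals $(0,1)$ for every $p\in[0,\theta]\setminus J$, and for no $p>\theta$.
\end{enumerate}
\end{observation}

Only the last assertion needs a comment. If $p>\theta$ and $\chi_\tau(p)=0$, then $1-p$ lies in a slot, so $\chi_\tau(1-p)=0$.

\subsection{The Template}

Let $w$ be a probability measure on a finite Boolean algebra. We say that $w$ \emph{visits} the cell $(n,m)$ if some element of the algebra has its weight in one of the slots $D(n,m,k)$. A \emph{model} of a $\{0,1\}$-valued function $g$ on the algebra is a pair $(w,\tau)$ such that
\begin{enumerate}
\item $g(E)=\chi_\tau(w(E))$ for every element $E$, and
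\item the labelling $\tau$ tiles the set of cells visited by $w$.
\end{enumerate}

The structures $\A_\T$ and $\B_\T$ have universe $\{0,1\}$ and one relation each, with coordinates indexed by the subsets of $[h]$. We view tuples as functions on the Boolean algebra $2^{[h]}$. The relation of $\A_\T$ consists of the $h$ functions $S\mapsto[i\in S]$, for $i\in[h]$. This is the generic Boolean relation with $h$ tuples, also used in \cite{BG,Lar}. The relation of $\B_\T$ consists of all functions that have a model.

\begin{lemma}\label{le:comp}
The pair $(\A_\T,\B_\T)$ is a template, and it can be computed from $\T$.
\end{lemma}

\begin{proof}
We have $\chi_\tau(0)=0$ and $\chi_\tau(1)=1$, and a point mass visits no cell. Hence the identity is a homomorphism from $\A_\T$ to $\B_\T$.

To decide whether $g$ has a model, we write a sentence in the language of Fact~\ref{f:vdd}. Powers of four are definable as the squares of powers of two. Represent a cell $(n,m)$ by $(4^{-n},4^{-m})$. Then equality and adjacency of cells, membership in a marker, and membership in the $k$-th slot of a cell are all definable. Only the values of $\tau$ on the visited cells matter, and each set $S$ accounts for at most one such cell. So the sentence quantifies over the $h$ weights and over one cell for each $S$ whose weight lies in a slot. It then takes a finite disjunction over the assignments of tiles to these sets $S$, requiring equal tiles on equal cells together with the two conditions on a model.
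\end{proof}

\subsection{Colourings and Models}

A map $f$ from the projections on $\Hs$ to $\{0,1\}$ is a \emph{valid colouring} if, for every measurement $(\Pi_1,\dots,\Pi_h)$, the function $S\mapsto f(\sum_{i\in S}\Pi_i)$ has a model. The following is a concrete form of the minion characterisation in \cite{Cia24}.

\begin{lemma}\label{le:col}
The template $(\A_\T,\B_\T)$ has no advantage over $\Hs$ if and only if $\Hs$ has a valid colouring.
\end{lemma}

\begin{proof}
Let $\I_\Hs$ be the structure whose universe consists of all projections on $\Hs$, with one tuple $(\sum_{i\in S}\Pi_i)_{S}$ for each measurement $(\Pi_1,\dots,\Pi_h)$. A tuple of projections satisfies the condition for a quantum homomorphism to $\A_\T$ exactly when it has this form, where $\Pi_i$ is the product associated with the $i$-th tuple of $\A_\T$. So quantum homomorphisms from $\I$ to $\A_\T$ are the homomorphisms $\I\to\I_\Hs$, while valid colourings are the homomorphisms $\I_\Hs\to\B_\T$. If a valid colouring exists, composition shows that there is no advantage. If there is no advantage, every finite substructure of $\I_\Hs$ maps to $\B_\T$, and so does $\I_\Hs$ by compactness.
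\end{proof}

Fix a valid colouring $f$. A \emph{model of a family} of commuting projections is a model of the restriction of $f$ to the Boolean algebra that they generate. If this algebra has at most $h$ atoms, a model exists. Indeed, we may pad its atoms with zeros to obtain a measurement with $h$ outcomes, take a model of that measurement, and move the weight of the padding onto one atom. In particular,
\begin{equation}\label{eq:budget}
\text{every family of at most $4^Q$ commuting projections has a model.}
\end{equation}

A family \emph{forces} a statement about $w$ if the statement holds in all of its models. A model of a family restricts to a model of each subfamily. Hence several forced statements hold together in some model, provided that the union of the forcing families is commuting and has at most $4^Q$ members.

\section{From Colourings to Rulers}\label{sec:ruler}

Given pairwise orthogonal projections $P_1,\dots,P_\ell$, we write $E_i=P_1+\dots+P_i$, with $E_0=0$. In a model whose algebra contains $E_i$ we write $p(i)=w(E_i)$. The model is \emph{straight} on an interval of integers $[x,y]\subseteq[0,\ell]$ if $p(x)<p(y)$ and
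\[
\frac{p(i)-p(x)}{p(y)-p(x)}=\frac{i-x}{y-x}\pm\eta
\]
for every $i\in[x,y]$ for which $p(i)$ is defined. The goal of this section is the following result. Its essential feature is that the size of the forcing families does not depend on $\ell_0$.

\begin{proposition}[Rulers]\label{pr:ruler}
For every $\ell_0\ge4$ there is $d\le(Q\ell_0)^{O(1)}$ such that the following holds for every valid colouring of $\CC^d$. There are a Boolean algebra $\mathfrak B$ of projections and pairwise orthogonal $P_1,\dots,P_\ell\in\mathfrak B$, with $\ell\ge\ell_0$, such that:
\begin{enumerate}
\item some family forces $3\theta/4\le p(\ell)\le\theta$;
\item for all $i,j\in[\ell]$, some family forces $w(P_i)\le2w(P_j)$;
\item for every interval $[x,y]\subseteq[0,\ell]$ with $y-x\ge4Q^2$, there is a family such that every model of any family containing it is straight on $[x,y]$.
\end{enumerate}
Each of these families consists of at most $2^{Q+1}$ elements of $\mathfrak B$.
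\end{proposition}

Put
\[
b=32Q+4,\qquad\varepsilon=2/b,\qquad\mu=3\ell_0+3,\qquad L=b\mu.
\]
We work in $\Hs_1\otimes\Hs_2$, where $\Hs_1$ has dimension $d(19,20)$ and $\Hs_2$ has dimension $d(8,L)$. Let $f$ be a valid colouring of this space.

\subsection{Calibration}

The markers and slots obscure the threshold at $\theta$. We use the first tensor factor to remove this ambiguity. Call a projection $E$ \emph{low} if $f(E)=0$ and $f(1-E)=1$. By Observation~\ref{ob:chi}, in every model a low projection has weight at most $\theta$, and a projection that is not low has weight at least $7/128$.

\begin{lemma}
There are pairwise orthogonal projections $C_1,\dots,C_4$, each of the form $P\otimes1$, such that the sum of any two is low and the sum of any three is not.
\end{lemma}

\begin{proof}
Let $\Ls$ consist of the projections $P$ on $\Hs_1$ such that $P'\otimes1$ is not low for some $P'\le P$. This set is upward closed. It has no $19$ pairwise orthogonal members, since a model of their witnesses would have total weight at least $19\cdot7/128>1$. Lemma~\ref{le:split} gives a measurement on $\Hs_1$, which we tensor with $1$, in which every sum of at most $20$ outcomes is low.

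This measurement has at most $h$ outcomes, so it has a model. In that model the $20$ heaviest outcomes have total weight at most $\theta$. Hence each of the others weighs at most $\theta/20$, and together they weigh at least $7\theta$. From them we greedily form four disjoint groups with weights in $[0.4\theta,0.45\theta]$. Any two groups have total weight in $[0,\theta]\setminus J$, and any three have total weight above $\theta$. Observation~\ref{ob:chi} completes the proof.
\end{proof}

For the rest of this section every family includes $C_1,\dots,C_4$. A projection $E$ orthogonal to all of them is \emph{big} if none of $E,E+C_1,\dots,E+C_4$ is low.

\begin{lemma}\label{le:big}
In every model whose algebra contains such a projection $E$, we have $w(E)>\theta$ if and only if $E$ is big.
\end{lemma}

\begin{proof}
If $w(E)>\theta$, none of the five projections is low. If $w(E)\in[0,\theta]\setminus J$, then $E$ is low. Suppose that $w(E)\in J$. At most two of the $C_i$ weigh less than $7/384$, and at most one weighs more than $\theta/2$. So some $C_i$ has weight in $[7/384,\theta/2]$. Then $c<w(E+C_i)\le\theta$, so $E+C_i$ is low.
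\end{proof}

\subsection{Building the Ruler}

Write $1-(C_1+\dots+C_4)=W\otimes1$. This projection has weight at least $1-2\theta=6\theta$ in every model. By Lemma~\ref{le:big}, the set of projections $P$ on $\Hs_2$ for which $W\otimes P$ is big is upward closed and has no eight pairwise orthogonal members. Lemma~\ref{le:split} therefore splits $W\otimes1$ into a set $\Omega$ of pairwise orthogonal projections, which we call \emph{points}, such that no sum of at most $L$ points is big.

Let $\mathfrak B$ be generated by the points and the $C_i$. We identify subsets of $\Omega$ with their sums. A superset of a big set is big, and $\Omega$ is big. What follows is a finite version of the passage from qualitative to numerical probability \cite{Sav}, with the restriction that each step may examine only boundedly many sets. The comparison of points is the desirability relation for simple games \cite{Isb}.

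Order the points by the number of big subsets of $\Omega$ that contain them. The $L$ points with the largest counts form the \emph{head}, and the others form the \emph{tail}. The head is not big, so the tail is big. Divide the head into $\mu$ \emph{blocks} of $b$ points each.

\claim{Claim 1: For every tail point $j$ and every block $Y$, the inequality $w(j)<\varepsilon w(Y)$ is forced by a family of at most $b+6$ sets.}
Let $i$ be a head point. We first show that replacing a tail point $j$ by $i$, in a big set that does not contain $i$, gives a big set. Suppose instead that $E+j$ is big and $E+i$ is not, for some $E$ avoiding both points. The count of $i$ is at least that of $j$, so there is also some $E'$ avoiding both such that $E'+i$ is big and $E'+j$ is not. A model of $E,E',i,j$ then has $w(j)>w(i)>w(j)$, which is absurd.

Now let $U$ be a maximal subset of the tail, not containing $j$, such that $U+j$ is not big. As the tail is big, there is another tail point $j'$ such that $U+j+j'$ is big. By two replacements, $U+i+i'$ is big for all distinct $i,i'\in Y$. So $U$, $j$ and the points of $Y$ force $w(j)<w(i)+w(i')$. Summing over $b/2$ disjoint pairs proves the claim.

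\medskip
Next we set up a way to compare sets. Starting from $U_0=\emptyset$, add tail points one at a time to form $U_0\subset U_1\subset\cdots$, stopping at the first big set. This last set is the \emph{reservoir}. For a set $E\subseteq\Omega$ disjoint from the reservoir, let
\[
\gamma(E)=\min\{s:U_s\cup E\text{ is big}\}.
\]
Thus $\gamma(E)=0$ exactly when $E$ is big. Let $Y$ be a block with the largest value of $\gamma$.

\claim{Claim 2: Let $E$ and $F$ be disjoint from the reservoir.}
\begin{enumerate}[label=(\alph*)]
\item \textbf{If $\gamma(E)>\gamma(F)$, then $E$, $F$ and $U_{\gamma(F)}$ force $w(E)<w(F)$.}
\item \textbf{If $\gamma(E)\ge\gamma(F)$ and $E$ is not big, then at most $b+10$ sets force $w(E)<w(F)+\varepsilon w(Y)$.}
\end{enumerate}
For (a), the set $U_{\gamma(F)}\cup F$ is big and $U_{\gamma(F)}\cup E$ is not. For (b), let $s=\gamma(E)\ge1$. Then $U_s\cup F$ is big and $U_{s-1}\cup E$ is not. The sets $U_s$ and $U_{s-1}$ differ by one tail point, to which Claim~1 applies.

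\medskip
Applying (b) with $E=Y$ and $F=\emptyset$ shows that $\gamma(Y)<\gamma(\emptyset)$. We now choose pairwise disjoint subsets $P_1,P_2,\dots$ of the tail, avoiding the reservoir, each of which is minimal under inclusion subject to $\gamma(P_i)\le\gamma(Y)$. We call them \emph{units}. They are non-empty. We stop as soon as their union is big, and call the last unit $P_{\ell+1}$.

This process cannot get stuck earlier. Take a model containing the head, the last two sets $U_s$, and the union of the units chosen so far. The head weighs at most $\theta$, the reservoir at most $2\theta$, and the union at most $\theta$ if it is not yet big. The unused points then weigh at least $2\theta$. So they form a big set, and this set contains a further unit.

\claim{Claim 3: For each unit or block $P$, the inequality $w(P)>(1-\varepsilon)w(Y)$ is forced. For each unit $P$, so is $w(P)<(1+\varepsilon)w(Y)$. At most $3b$ sets are needed for both.}
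The first inequality is Claim~2(b) with $E=Y$ and $F=P$. For the second, take a point $j\in P$. By minimality $\gamma(P-j)>\gamma(Y)$, so Claim~2(a) forces $w(P-j)<w(Y)$. Now apply Claim~1 to $j$.

\medskip
The next claim compares arbitrarily many units using a bounded family. This is possible because Claim~2(a) replaces a comparison that has already been established by a single witness. Put $r_0=8Q$ and
\[
\varphi(r)=r+2\lceil r/r_0\rceil-1.
\]
Then $\varphi$ is increasing, $\varphi(r)=r+1$ for $1\le r\le r_0$, and $\varphi(r)=\varphi(r_0)+\varphi(r-r_0)+1$ for $r>r_0$. Also, $(2r_0+2)\varepsilon=1$.

\claim{Claim 4: Let $E$ be a union of $r\ge1$ units, and let $F$ be a union of at least $\varphi(r)$ units or blocks. If $F$ is not big, then $\gamma(E)>\gamma(F)$.}
We use induction on $r$. If the conclusion fails, Claim~2(b) forces
\begin{equation}\label{eq:contra}
w(F)<w(E)+\varepsilon w(Y).
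\end{equation}
Suppose that $r\le r_0$. Applying Claim~3 to the $r$ units of $E$ and to $r+1$ pieces of $F$ forces
\[
w(F)-w(E)\ge\bigl(1-(2r+1)\varepsilon\bigr)w(Y)\ge\varepsilon w(Y).
\]
Suppose instead that $r>r_0$. Split $E$ into $E'$ and $E''$, with $r_0$ and $r-r_0$ units respectively. Split $F$ into $F'$, $F''$ and one further piece, where $F'$ has $\varphi(r_0)$ pieces and $F''$ has at least $\varphi(r-r_0)$. By induction and Claim~2(a), $w(E')<w(F')$ and $w(E'')<w(F'')$ are forced. With Claim~3 for the further piece, this forces $w(F)-w(E)>(1-\varepsilon)w(Y)\ge\varepsilon w(Y)$.

In both cases fewer than $3b(2r_0+3)<4^Q$ sets are involved. They have a common model by \eqref{eq:budget}, and this contradicts \eqref{eq:contra}.

\begin{proof}[Proof of Proposition~\ref{pr:ruler}]
The union $E$ of all $\ell+1$ units has $\gamma(E)=0$, and the head is not big. Claim~4 therefore gives $\mu<\varphi(\ell+1)\le3(\ell+1)$, so $\ell\ge\ell_0$.

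Item (2) follows from Claim~3. For (1), the set $E_\ell$ is not big and $E_\ell+P_{\ell+1}$ is big. Claim~3, applied to $P_1,\dots,P_4$ and $P_{\ell+1}$, forces $w(P_{\ell+1})\le w(E_\ell)/3$. Hence $w(E_\ell)\le\theta<4w(E_\ell)/3$.

For (3), cut $[x,y]$ at $x_s=x+\lfloor s(y-x)/Q\rfloor$, for $0\le s\le Q$. Each of the $Q$ segments $E_{x_{s+1}}-E_{x_s}$ consists of $\lambda$ or $\lambda+1$ units, where $\lambda=\lfloor(y-x)/Q\rfloor\ge4Q$. For $1\le s<Q$ we have
\[
\varphi\bigl(s(\lambda+1)\bigr)\le s(\lambda+1)+\frac{2s(\lambda+1)}{r_0}+1\le s\lambda+Q+\frac{\lambda+1}{4}\le(s+1)\lambda.
\]
No subset of $E_\ell$ is big. So Claims~4 and~2(a) show that any $s$ segments are forced to weigh less than any $s+1$ segments. All these inequalities are forced by the sets $E_{x_s}$ together with one set $U_{\gamma(F)}$ for each union $F$ of segments. Including the $C_i$, this is at most $2^Q+Q+5\le2^{Q+1}$ sets.

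Take any model in which these inequalities hold. Then $\Delta=p(y)-p(x)$ is positive. Comparing the first $s$ segments with the $s+1$ lightest and with the $s-1$ heaviest gives
\[
(s-1)\Delta/Q\le p(x_s)-p(x)\le(s+1)\Delta/Q.
\]
Where one of these comparisons is unavailable, the corresponding bound is trivial. If $x_s\le i\le x_{s+1}$, then $(p(i)-p(x))/\Delta$ lies in $[(s-1)/Q,(s+2)/Q]$, while $(i-x)/(y-x)$ lies in $[(s-1)/Q,(s+1)/Q]$. They differ by at most $3/Q=\eta$.
\end{proof}

\section{Proof of the Main Results}\label{sec:proof}

Fix $t\ge1$, and put $N=2t+K+1$ and $\ell_0=800\,Q^2\,5^N$. Suppose that the space $\CC^d$ given by Proposition~\ref{pr:ruler} has a valid colouring $f$, and take the ruler $E_0,\dots,E_\ell$. We show that $[t]^2$ can be tiled.

All families below lie in $\mathfrak B$ and include the family from Proposition~\ref{pr:ruler}(1). Thus every subset of $E_\ell$ weighs at most $\theta$, and Observation~\ref{ob:chi}(1) applies to it. Each argument combines at most $2K+6$ families from the proposition with at most $2Q$ further sets, so a common model exists by \eqref{eq:budget}.

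\subsection{Locating the Markers}

An index $x\in[\ell]$ is an \emph{exit} if $f(E_{x-1})=1$ and $f(E_x)=0$. In a model containing both sets, $p(x-1)$ lies in some marker $M_n$ and $p(x)$ does not. We call $n$ the \emph{level} of $x$ in that model. Then
\begin{equation}\label{eq:exit}
p(x-1)<a_n\le p(x)=p(x-1)+w(P_x).
\end{equation}
The level may depend on the model, but we will only use differences of levels.

A triple of exits $x<y<z$, with $e=z-y$, is \emph{regular} if
\[
0.22\le\frac{e}{y-x}\le0.28,\qquad e\ge4Q^2,\qquad z+e\le\ell.
\]
A model is \emph{adapted} to the triple if it is straight on $[x-1,z+e]$ and contains $E_{i-1}$ and $E_i$ for $i=x,y,z$.

\begin{lemma}\label{le:triple}
Let $x<y<z$ be a regular triple, and let $e=z-y$.
\begin{enumerate}
\item In every adapted model, the levels of $x,y,z$ are $n,n+1,n+2$ for some $n$, and $w(P_x)\le3\eta\,4^{-n}$.
\item There is an exit $z'$ with $0.23e\le z'-z\le0.27e$.
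\end{enumerate}
\end{lemma}

\begin{proof}
Take an adapted model. Let $\Lambda$ be the affine function that agrees with $p$ at $x-1$ and $z+e$, and let $\omega=\Lambda(z)-\Lambda(y)>0$. The interval has length at most $7e$, so $p(i)=\Lambda(i)\pm7\eta\omega$ on it. The slope of $\Lambda$ is $\omega/e\le\eta\omega$. If $n_x,n_y,n_z$ are the three levels, \eqref{eq:exit} gives $a_{n_i}=\Lambda(i)\pm8\eta\omega$ for $i=x,y,z$. Hence $n_x<n_y<n_z$, and
\[
0.21\le\frac{a_{n_z}-a_{n_y}}{a_{n_y}-a_{n_x}}=\frac{1-4^{-(n_z-n_y)}}{4^{n_y-n_x}-1}\le0.29.
\]
If $n_y-n_x\ge2$, this ratio is at most $1/15$. If $n_y-n_x=1$ and $n_z-n_y\ge2$, it is at least $5/16$. So the levels are consecutive.

Put $v=4^{-n_z}$. Then $3v=a_{n_z}-a_{n_y}=\omega\pm16\eta\omega$, so $\omega=(3\pm0.001)v$. Therefore $w(P_x)\le15\eta\omega\le48\eta v=3\eta\,4^{-n_x}$, which proves (1).

For (2), let $i=z+\lfloor0.23e\rfloor$ and $i'=z+\lfloor0.27e\rfloor$, and take an adapted model that also contains $E_i$ and $E_{i'}$. As $c-a_{n_z}=v$, we obtain
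\[
c-p(i)=v-0.23\omega\pm16\eta\omega=(0.31\pm0.01)v,
\]
and likewise $c-p(i')=(0.19\pm0.01)v$. The next marker consists of the numbers $p$ with $v/4<c-p\le v/2$, and the gap after it consists of those with $v/8<c-p\le v/4$. So $f(E_i)=1$ and $f(E_{i'})=0$, and there is an exit $z'$ with $i<z'\le i'$.
\end{proof}

\begin{lemma}\label{le:chain}
There are exits $x_0<x_1<\dots<x_N$ such that every three consecutive ones form a regular triple.
\end{lemma}

\begin{proof}
Let $y_s=\lfloor s\ell/Q\rfloor$ for $0\le s\le Q$. Take a model that is straight on $[0,\ell]$ and contains all the sets $E_{y_s}$. Put $\Delta=p(\ell)\in[3/32,1/8]$ and $\sigma=\Delta/\ell$. Then $p(y_s)=\sigma y_s\pm\eta\Delta$ and $\sigma(y_{s+1}-y_s)\le\eta\Delta$, so $p(y_{s+1})-p(y_s)\le3\eta\Delta$.

For $j=0,1,2$, choose $s$ with $p(y_s)<a_{4+j}\le p(y_{s+1})$. Since $3\eta\Delta<4^{-6}/2$, the first of these weights lies in $M_{4+j}$ and the second lies in the following gap. So there is an exit $x_j\in(y_s,y_{s+1}]$, and $\sigma x_j=a_{4+j}\pm5\eta\Delta=a_{4+j}\pm\eta$.

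We have $a_5-a_4=12/4096$, $a_6-a_5=3/4096$ and $\eta<10^{-6}$. Thus $(x_2-x_1)/(x_1-x_0)=0.25\pm0.01$ and $x_2-x_1\ge\ell/200$. Also $\sigma(2x_2-x_1)<c+0.001<\Delta$, so $2x_2-x_1\le\ell$. The triple $x_0,x_1,x_2$ is therefore regular.

Now apply Lemma~\ref{le:triple}(2) repeatedly. Each new triple satisfies the condition on the ratio. It satisfies the last condition of regularity because $z'+(z'-z)\le z+e$. Each new difference is at least one fifth of the previous one, so all differences up to $x_N-x_{N-1}$ are at least $\ell/(200\cdot5^N)\ge4Q^2$.
\end{proof}

\subsection{Reading the Tiling}

\begin{proposition}\label{pr:tiling}
Some labelling tiles $[t]^2$.
\end{proposition}

\begin{proof}
For $j<i$ and $k\in[K]$ with $i+k\le N$, put
\[
F(j,i,k)=E_{x_j}+(E_{x_{i+k}}-E_{x_i}).
\]
This is a subset of $E_\ell$. If there is exactly one $k\in[K]$ with $f(1-F(j,i,k))=0$, we call it $\rho(j,i)$. This definition refers only to $f$, and not to any model.

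Fix $0\le j<t$ and $t+1\le i\le2t$. Take a model $(w,\tau)$ that is adapted to the triples starting at $x_j$ and at $x_i,\dots,x_{i+K-1}$. Using Proposition~\ref{pr:ruler}(2), we may also require $w(P_x)\le2w(P_{x_i})$ for each of the exits $x=x_j,x_{j+1},x_i,\dots,x_{i+K+1}$.

Let $n$ and $m$ be the levels of $x_j$ and $x_i$. By Lemma~\ref{le:triple}(1), the exits $x_{j+1}$ and $x_{j+2}$ have levels $n+1$ and $n+2$, and $x_{i+k}$ has level $m+k$ for $0\le k\le K+1$. Since $i\ge j+2$, we have $m\ge n+2$. The same lemma shows that $w(P_x)\le6\eta\,4^{-m}$ for each of the exits listed above.

Let $(u,v)$ be one of $(0,0)$, $(1,0)$ and $(0,1)$. By \eqref{eq:exit}, for every $k\in[K]$,
\[
w\bigl(F(j+u,i+v,k)\bigr)=a_{n+u}+(a_{m+v+k}-a_{m+v})\pm18\eta\,4^{-m}.
\]
As $18\eta<4^{-K-2}$, this weight lies in the slot $D(n+u,m+v,k)$. So the model visits the cell $(n+u,m+v)$. Moreover, by Observation~\ref{ob:chi}(1), $f(1-F(j+u,i+v,k))=0$ exactly when $k=\tau(n+u,m+v)$. Hence $\rho(j+u,i+v)$ is defined and equals $\tau(n+u,m+v)$.

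Since $\tau$ tiles the visited cells, we have $(\rho(j,i),\rho(j+1,i))\in\mathsf H$ and $(\rho(j,i),\rho(j,i+1))\in\mathsf V$. This holds for every $(j,i)$ in a $t\times t$ square, which proves the proposition.
\end{proof}

\subsection{Completing the Reduction}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The template is computable by Lemma~\ref{le:comp}. We use Lemma~\ref{le:col} in each part.

(1) Let $\tau$ tile $\ZZ^2$, and let $\psi$ be a unit vector in any Hilbert space. Then $P\mapsto\chi_\tau(\langle\psi,P\psi\rangle)$ is a valid colouring.

(2) Apply Proposition~\ref{pr:tiling} with $t=t(\T)$. Since $[t]^2$ cannot be tiled, the space $\CC^d$ has no valid colouring. Its dimension satisfies $d\le(Q\ell_0)^{O(1)}=2^{O(t+K)}$.

(3) Let $d\le2^{t-1}$, and give each projection on $\CC^d$ the weight $\operatorname{rank}(P)/d$. Suppose that a fraction $r/d$ lies in a slot of the cell $(n,m)$. Then
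\[
0<c-r/d<4^{-n}\qquad\text{and}\qquad0<r/d-a_n<4^{-m}.
\]
The first difference is an integer multiple of $1/(16d)$, and the second is an integer multiple of $1/(4^nd)$. So $4^n<16d$ and $4^m<4^nd<16d^2$, which gives $4\le n<m\le t$. All such cells lie in a square of side less than $t$, and some labelling $\tau$ tiles that square. Hence $P\mapsto\chi_\tau(\operatorname{rank}(P)/d)$ is a valid colouring.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:undec} and~\ref{cor:dim}]
Items (1) and (2), with Fact~\ref{f:berger}, show that both sets in Corollary~\ref{cor:undec} are $\Sigma_1$-hard. The first is in $\Sigma_1$ because we can enumerate instances and dimensions, and the existence of a quantum homomorphism over a given $\CC^d$ is decidable in the theory of the real field.

Suppose that a function $F$ as in Corollary~\ref{cor:dim} exists. By (2) and (3), every finite value of $t(\T)$ satisfies $2^{t(\T)-1}<F(\A_\T,\B_\T)$. We could then decide whether $t(\T)$ is finite by testing one square, contrary to Fact~\ref{f:berger}.
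\end{proof}

\section{Discussion}\label{sec:disc}

The classification of quantum advantage for single structures has no effective extension to pairs, even on the smallest non-trivial domain. We close with two consequences and some cases that our proof does not cover.

\paragraph{Kochen--Specker Rules}
The theorem of Kochen and Specker \cite{KS} says that, in dimension at least three, the projections have no two-colouring that selects exactly one outcome of each measurement. One may relax this by allowing any prescribed list of colour patterns on the sums of outcomes of an $h$-outcome measurement. By Lemma~\ref{le:col} and Theorem~\ref{th:main}, it is undecidable whether such a rule can be obeyed in every dimension. A rule may also fail for the first time in an uncomputably large dimension.

\paragraph{Other Resources}
The proof of Theorem~\ref{th:main}(1) uses very little about quantum mechanics. It needs only a probability for each variable and, for each constraint, a distribution on satisfying tuples with these marginals. Rounding the probabilities with $\chi_\tau$ then gives a homomorphism to $\B_\T$. Thus the undecidability holds for every class of strategies in the constraint--variable game that contains the finite-dimensional quantum ones and is contained in the non-signalling ones.

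\paragraph{Fixed Dimension and Restricted Templates}
Our argument needs the dimension to grow with the square being tiled. It does not determine whether advantage over a fixed space, such as $\CC^3$, is decidable. The arity of our relation also grows with the tile set. Some growth is unavoidable, since there are only finitely many Boolean templates with one relation of bounded arity, but we have not tried to make it small. Finally, our relations are far from symmetric, so the reduction says nothing about symmetric Boolean templates.

\end{document}
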